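\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\calX}{\mathcal{X}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\Mb}{\overline{M}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}

\begin{document}
\title[Stable curves of genus 3]{The moduli of stable curves of genus 3 is a Mori dream space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the moduli space of complex stable curves of genus $3$ has a finitely generated Cox ring, and we determine its eleven Mori chambers.
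\end{abstract}
\maketitle

\section*{Introduction}
This paper shows that the moduli space $\Mb_3$ of stable curves of genus three is a Mori dream space in the sense of Hu and Keel \cite{HK}, that is, its Cox ring is finitely generated.
The analogous statement is false for $\Mb_{g,n}$ when $g\geq 3$ and $n\geq 1$ \cite{Ke}, when $g=1$ and $n\geq 3$ \cite{CC}, and when $g=0$ and $n$ is large \cite{CT}. It is true for $\Mb_2$, which is a finite quotient of $\Mb_{0,6}$.

In genus three the nef cone was found by Faber \cite{Fa}. Rulla \cite{R} found the effective cone, proved that nef divisors are semiample and obtained a part of the chamber decomposition. Hyeon and Lee \cite{HL} described the log canonical models, which lie along one segment in the effective cone. To our knowledge, finite generation of the whole Cox ring has remained open. It is not covered by the theorem of \cite{BCHM} on varieties of Fano type, since the anticanonical class of $\Mb_3$ is not pseudo-effective.

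Let $\lambda$ be the Hodge class and let $\delta_0,\delta_1$ be the boundary classes. Our description is in terms of $\lambda$ and of the four classes
$$
\begin{array}{ll}
\alpha=12\lambda-\delta_0, & \beta=10\lambda-\delta_0-2\delta_1,\\[2pt]
\gamma=28\lambda-3\delta_0-8\delta_1,\hspace{0.6cm} & \rho=21\lambda-2\delta_0-6\delta_1.
\end{array}
$$
The classes $\lambda,\beta,\gamma$ belong to three well-known compactifications of $M_3$. These are the Satake compactification, Kond\=o's ball quotient defined by periods of K3 surfaces \cite{Ko}, and the GIT quotient of plane quartics.
We prove that the movable cone of $\Mb_3$ is the union of
$$T_0=\langle\lambda,\alpha,\beta\rangle,\hspace{0.6cm} T_1=\langle\lambda,\beta,\gamma\rangle,\hspace{0.6cm} T_2=\langle\lambda,\gamma,\rho\rangle,$$
and that $T_i$ is the cone of semiample classes of a small modification of $\Mb_3$. The modifications are constructed as images of explicit rational maps. The point is that $\lambda$ and $\beta$ contract the base loci of these maps so much that no new divisor can appear in the image.

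In the first section we recall the nef cone and the geometry of the hyperelliptic divisor $H$. We also give four inequalities satisfied by every prime divisor other than $H$ and the two boundary divisors.

In section 2 we use plane quartics and a pencil on a del Pezzo surface of degree two to find a divisor, with class a multiple of $\gamma$, which meets $H$ only along one boundary component.

In section 3 we prove that the Cox ring is finitely generated (Theorem \ref{main}). We deduce the same property for the ring of Siegel modular forms of degree three, graded by the weight and by the orders of vanishing along the boundary and along the locus of products.

In the final section we determine the small modifications (Theorem \ref{sqm}) and all Mori chambers of $\Mb_3$, and we locate the known compactifications among them.\\

\noindent\emph{Notation.} We work over $\bbC$.\\
- $\calX$ is the moduli stack of stable curves of genus three and $X=\Mb_3$ is its coarse space. The latter is a projective variety of dimension $6$ with quotient singularities.\\
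- $\Pic(\calX)$ is freely generated by $\lambda,\delta_0,\delta_1$ \cite{AC}. We identify $\Pic(X)_\bbQ$ with $\Pic(\calX)_\bbQ$, and we write $\langle D_1,\dots,D_r\rangle$ for the convex cone spanned by $D_1,\dots,D_r$.\\
- $\Delta_0,\Delta_1\subset X$ are the boundary divisors and $H\subset X$ is the closure of the hyperelliptic locus. On $\calX$ they are cut out by sections $d_0,d_1,\eta$ of $\delta_0$, $\delta_1$ and
$$h=9\lambda-\delta_0-3\delta_1 .$$
- The Cox ring is the integral domain $R=\bigoplus_{L\in\Pic(\calX)}H^0(\calX,L)$. For a cone $T$ we denote by $R_T$ the sum of the graded pieces of $R$ with degree in $T$. By \cite[Proposition 2.9]{HK}, $X$ is a Mori dream space if and only if $R$ is finitely generated.\\
- A \emph{birational contraction} is a birational map of normal projective varieties whose inverse contracts no divisor. It is a \emph{small modification} if moreover it contracts no divisor and its target is $\bbQ$-factorial.\\

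\noindent For the class $h$ and for the standard test curves the reader may consult \cite[Chapter 3]{HM}.

\section{Divisors on the moduli of stable curves of genus three}
The following relations are immediate from the definitions:
\begin{equation}\label{rel}
4\beta=\alpha+\gamma,\hspace{0.5cm}\gamma=\beta+2h,\hspace{0.5cm}\rho=3\lambda+2h,\hspace{0.5cm}4\rho=3\gamma+\delta_0 .
\end{equation}

\subsection{The nef cone}
Let $A_3^*$ be the Satake compactification of the moduli space of principally polarized abelian threefolds. The Torelli map extends to a birational morphism
$$\tau:X\longrightarrow A_3^*$$
which sends a stable curve to the Jacobian of its normalization \cite{N}. It is injective on $M_3$, and $\lambda$ is the pull-back of an ample class. Thus $\lambda$ is semiample and big.

By Faber's theorem (\cite{Fa}, see also \cite{GKM}) we have $\Nef(X)=T_0$. The next lemma is due to Rulla \cite{R}. We include a proof.

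\begin{lemma}\label{semi}
The classes $\alpha$ and $\beta$ are semiample.
\end{lemma}
\begin{proof}
We have $K_\calX=13\lambda-2\delta_0-2\delta_1$. In codimension one the map $\calX\to X$ is ramified exactly along $H$ and $\Delta_1$, with order two. Hence the Weil divisors $H,\Delta_0,\Delta_1$ of $X$ have classes $2h,\delta_0,2\delta_1$, and
$$K_X=K_\calX-h-\delta_1=4\lambda-\delta_0 .$$
We apply the base point free theorem \cite[Theorem 3.3]{KM}: if $(X,B)$ is klt, $D$ is nef and $2D-K_X-B$ is nef and big, then $D$ is semiample.

For $D=\alpha$ we take $B=0$. Then $2\alpha-K_X=\alpha+8\lambda$ is nef and big.

For $D=\beta$ we take $B=\frac12(H+\Delta_0)$. The pull-back of $K_X+B$ to $\calX$ is $K_\calX+\frac12\delta_0-\delta_1$. The boundary of $\calX$ has normal crossings, so $(X,B)$ is klt by \cite[Proposition 5.20]{KM}. Moreover $2\beta-K_X-B=\frac12\beta+2\lambda$ is nef and big.
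\end{proof}

\subsection{The hyperelliptic divisor}
The boundary of the fivefold $H$ has three irreducible components, each of dimension four:
\begin{enumerate}[$\bullet$]
\item the closure $\Xi_0$ of the locus of curves obtained from a smooth curve of genus two by gluing two conjugate points;
\item the closure $\Xi_1$ of the locus of unions of two curves of genus one meeting at two points;
\item the intersection $H\cap\Delta_1$.
\end{enumerate}
By Cornalba and Harris (\cite[\S 4]{CH}, see also \cite{Co}), suitable positive multiples $\xi_0,\xi_1,\delta_1$ of their classes form a basis of $\Pic(H)_\bbQ$, and on $H$ we have
\begin{equation}\label{ch}
\delta_0=\xi_0+2\xi_1,\hspace{1cm} 28\lambda=3\xi_0+8\xi_1+8\delta_1 .
\end{equation}
In particular $H\cap\Delta_0=\Xi_0\cup\Xi_1$ and
\begin{equation}\label{gh}
\gamma|_H=2\xi_1 .
\end{equation}

\begin{lemma}\label{xi}
We have $\dim\tau(\Xi_0)=3$ and $\dim\tau(\Xi_1)=2$. The class $\beta$ is numerically trivial on $\Xi_1$.
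\end{lemma}
\begin{proof}
The general point of $\tau(\Xi_0)$ is the Jacobian of a general curve of genus two, and that of $\tau(\Xi_1)$ is a general product of two elliptic curves. This gives the dimensions.

The locus $\Xi_1$ is the image of the gluing map from $\Mb_{1,2}\times\Mb_{1,2}$. Let $\varepsilon$ be the boundary class of $\Mb_{1,2}$ along which both markings lie on a rational tail. On $\Mb_{1,2}$ one has $\delta_{\rm irr}=12\lambda$ and $\psi_1=\psi_2=\lambda+\varepsilon$. Thus each factor contributes to the pull-backs as follows:
\begin{equation}\label{glue}
\lambda\mapsto\lambda,\hspace{0.6cm}\delta_0\mapsto\delta_{\rm irr}-\psi_1-\psi_2=10\lambda-2\varepsilon,\hspace{0.6cm}\delta_1\mapsto\varepsilon .
\end{equation}
Hence the pull-back of $\beta$ is zero.
\end{proof}

\subsection{Four inequalities}
Let $C$ be a smooth curve of genus two. Gluing two points of $C$ defines a morphism $C\times C\to\calX$. Over the diagonal $\Delta_C$ the corresponding stable curve is $C$ with a nodal rational tail. Let $K_1,K_2$ be the pull-backs of $K_C$ by the two projections. Since $\psi_i=K_i+\Delta_C$, on $C\times C$ we have
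\begin{equation}\label{cc}
\lambda=0,\hspace{0.6cm}\delta_0=-K_1-K_2-2\Delta_C,\hspace{0.6cm}\delta_1=\Delta_C .
\end{equation}

\begin{proposition}\label{ineq}
Let $D$ be an effective divisor of class $a\lambda-b\delta_0-c\delta_1$ which contains none of $H,\Delta_0,\Delta_1$. Then
$$\mathrm{(i)}\ c\geq0,\hspace{0.5cm}\mathrm{(ii)}\ a-12b+c\geq0,\hspace{0.5cm}\mathrm{(iii)}\ 2a-7c\geq0,\hspace{0.5cm}\mathrm{(iv)}\ 3b-c\geq0 .$$
\end{proposition}
\begin{proof}
Attach a fixed elliptic tail at a moving point of a curve of genus two, or attach a pencil of plane cubics at a fixed point. This gives complete curves on which $(\lambda,\delta_0,\delta_1)$ has degrees $(0,0,-2)$ and $(1,12,-1)$ respectively. The curves of each kind cover a dense subset of $\Delta_1$, so a general one is not contained in $D$. This proves (i) and (ii).

By Lemma \ref{xi} we have $\lambda^4\cdot\xi_0=\lambda^4\cdot\xi_1=0$ on $H$. Then \eqref{ch} gives $\lambda^4\cdot\delta_0\cdot H=0$ and $\lambda^4\cdot\delta_1\cdot H=\frac72\,\lambda^5\cdot H$. Therefore
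$$0\leq \lambda^4\cdot D\cdot H=\left(a-\tfrac72c\right)\lambda^5\cdot H .$$
Since $\tau$ is generically injective on $H$, we have $\lambda^5\cdot H>0$. This proves (iii).

For a general curve $C$ of genus two, the pull-back of $D$ to $C\times C$ is an effective divisor. Let $N$ be the pull-back of a theta divisor by the sum map $C\times C\to\Pic^2(C)$. It is nef, with $N\cdot K_1=N\cdot K_2=4$ and $N\cdot\Delta_C=8$. By \eqref{cc} we get $0\leq N\cdot D=24b-8c$, which is (iv).
\end{proof}

Let $\calC$ be the cone defined by (i)--(iv). The classes $\lambda,\alpha,\gamma,\rho$ lie in $\calC$. Equality holds in (i), (ii), (iii), (iv) exactly for the pairs $\{\lambda,\alpha\}$, $\{\alpha,\gamma\}$, $\{\gamma,\rho\}$, $\{\rho,\lambda\}$ respectively. As $4\beta=\alpha+\gamma$, it follows that
\begin{equation}\label{cone}
\calC=\langle\lambda,\alpha,\gamma,\rho\rangle=T_0\cup T_1\cup T_2 .
\end{equation}

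\section{Plane quartics and del Pezzo surfaces of degree two}
Let $\calQ=\bbP^{14}/\!/\mathrm{SL}_3$ be the GIT quotient of the space of plane quartics, and let $L$ be the ample $\bbQ$-divisor class on $\calQ$ induced by $\mathcal O(1)$. Recall that nodal quartics are stable and that a double smooth conic is semistable \cite[Chapter 4]{MFK}. The canonical embedding defines a birational map
$$\varphi:X\dashrightarrow\calQ .$$
Let $U$ be the largest open set on which $\varphi$ is a morphism. Its complement has codimension at least two, so $\varphi^*L$ is a well defined class on $X$. The set $U$ contains all smooth or nodal plane quartics, because the deformations of such a curve are again canonically embedded as plane quartics.

The next lemma agrees with the value $17/28$ at which $\calQ$ appears in the log minimal model program \cite{HL}. We give a direct computation.

\begin{lemma}\label{class}
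$\varphi^*L=\frac13\gamma$.
\end{lemma}
\begin{proof}
Write $\varphi^*L=a\lambda-b\delta_0-c\delta_1$. Suppose that a smooth rational surface $S$ is fibered over $\bbP^1$ in irreducible stable curves of genus three. Then the degrees of $\lambda,\delta_0,\delta_1$ on the base are $3$, $e(S)+8$, $0$, where $e$ is the Euler number.

A general pencil of plane quartics gives such a fibration on the plane blown up at $16$ points. It maps to $U$, and $L$ has degree one on it. Hence
$$3a-27b=1 .$$

Now let $F$ be a general quartic form and let $q$ be a general quadratic form. Let $Y$ be the del Pezzo surface $z^2=F$ of degree two. The very ample system $|-2K_Y|$ is spanned by $z$ and by the quadratic forms. Thus
$$t_0q=t_1z,\hspace{1cm}(t_0:t_1)\in\bbP^1,$$
is a general pencil through the smooth member $z=0$, so it is a Lefschetz pencil. For $t_1\neq0$ its member is isomorphic to the plane quartic
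\begin{equation}\label{pencil}
t_0^2q^2-t_1^2F=0 .
\end{equation}
This quartic has at most one node, so it is irreducible. For $t_1=0$ the member is a general hyperelliptic curve, which belongs to $U$ because $H$ is a divisor. So the whole pencil maps to $U$.

All quartics \eqref{pencil} are semistable, including $q^2$, and their coefficients have degree two in $(t_0,t_1)$. Hence $L$ has degree two on the pencil. The total space is $Y$ blown up at $8$ points, with Euler number $18$. Therefore
$$3a-26b=2 .$$

We find $b=1$ and $a=\frac{28}{3}$. The closure of the pull-back of a general very ample divisor in a multiple of $L$ contains none of $H,\Delta_0,\Delta_1$. So Proposition \ref{ineq} applies to $\varphi^*L$. Inequality (ii) gives $c\geq\frac83$ and inequality (iii) gives $c\leq\frac83$.
\end{proof}

\begin{proposition}\label{sec}
For every sufficiently divisible $m>0$ there is a section $s\in H^0(X,m\gamma)$ whose zero set meets $H$ exactly along $\Xi_1$.
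\end{proposition}
\begin{proof}
By Lemma \ref{class}, a general section of $3mL$ pulls back to a section $s$ of $m\gamma$ which does not vanish identically on $H$. Let $Z$ be the divisor of $s|_H$. By \eqref{gh} its class is $2m\xi_1$, hence $\lambda^4\cdot Z=0$. So every component of $Z$ has image of dimension at most three under $\tau$. Since $\tau$ is injective on $M_3$, the divisor $Z$ is supported on the boundary of $H$. The classes of the three boundary components are linearly independent, so the support of $Z$ is $\Xi_1$.
\end{proof}

\section{The Cox ring}
\subsection{A criterion for finite generation}
We will use two standard facts. The first is Zariski's lemma: if $A_1,\dots,A_r$ are semiample line bundles on a normal projective variety $Y$, then $\bigoplus_{m_i\geq0}H^0(Y,\sum m_iA_i)$ is finitely generated \cite[Lemma 2.8]{HK}.

The second concerns an integral domain graded by a finitely generated abelian group \cite[\S 1.1.2]{ADHL}. It is finitely generated if its part with degrees in some subgroup of finite index is. Conversely, if it is finitely generated, then so is its part with degrees in any finitely generated submonoid.

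The following lemma is a form of the usual comparison of sections under a birational contraction (cf. \cite[\S 1]{HK}).

\begin{lemma}\label{crit}
Let $D_1,\dots,D_r$ be line bundles on $X$. Let $V_i\subset H^0(X,D_i)$ be linear systems without fixed components, defining a rational map
$$\phi:X\dashrightarrow P=\bbP(V_1^*)\times\dots\times\bbP(V_r^*) .$$
Let $\Gamma$ be the normalization of the closure of the graph of $\phi$. Assume that $\phi$ is generically finite onto its image, and that every prime divisor of $\Gamma$ which is exceptional over $X$ has image of dimension at most $4$ in $P$.

Then there are a birational contraction $f:X\dashrightarrow Y$, regular outside the base loci of the $V_i$, and globally generated line bundles $A_i$ on $Y$, such that $f^*A_i=D_i$ and
$$\bigoplus_{m_i\geq0}H^0\Big(X,\sum m_iD_i\Big)=\bigoplus_{m_i\geq0}H^0\Big(Y,\sum m_iA_i\Big) .$$
In particular this ring is finitely generated.
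\end{lemma}
\begin{proof}
Let $\Gamma\to Y\to P$ be the Stein factorization. Then $Y$ is normal and $g:\Gamma\to Y$ is birational. Let $A_i$ be the pull-back to $Y$ of the hyperplane bundle of $\bbP(V_i^*)$.

Let $W\subset X$ be the complement of the base loci. We can also view $W$ as an open subset of $\Gamma$, and $g^*A_i=D_i$ on $W$. Since $X\setminus W$ has codimension at least two, a prime divisor of $\Gamma$ which does not meet $W$ is exceptional over $X$.

Let $G$ be a prime divisor of $Y$. The map $g$ is an isomorphism over the generic point of $G$. The strict transform of $G$ in $\Gamma$ has image of dimension $5$ in $P$, so by assumption it meets $W$. Thus the induced map $f:X\dashrightarrow Y$ is a birational contraction.

It also follows that a section of $\sum m_iD_i$ on $W$, viewed as a rational section of $\sum m_iA_i$, has no pole along any prime divisor of $Y$. So it is regular on $Y$. Conversely, a section on $Y$ pulls back to $W$, and then it extends to $X$ by normality. The last assertion is Zariski's lemma.
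\end{proof}

\subsection{The linear systems}
Fix a sufficiently divisible $m$. Then $m\lambda,m\delta_0,m\delta_1$ are line bundles on $X$, Proposition \ref{sec} gives a section $s$ of $m\gamma$, and by Lemma \ref{semi} the systems
$$V_\lambda=H^0(X,12m\lambda),\hspace{1cm} V_\beta=H^0(X,m\beta)$$
are base point free. Using \eqref{rel} we define
$$
\begin{array}{l}
V_\gamma=\bbC\, s\ \oplus\ \eta^{2m}V_\beta\ \subset\ H^0(X,m\gamma),\\[4pt]
V_\rho=\bbC\, s^3d_0^{\,m}\ \oplus\ \eta^{8m}V_\lambda\ \subset\ H^0(X,4m\rho).
\end{array}
$$
Let $\phi_\lambda,\phi_\beta,\phi_\gamma,\phi_\rho$ be the associated maps. The first two are morphisms. By Lemma \ref{xi}, the images $\phi_\lambda(\Xi_0)$ and $\phi_\lambda(\Xi_1)$ have dimension $3$ and $2$, while $\phi_\beta(\Xi_1)$ is a point.

\begin{lemma}\label{base}
The base locus of $V_\gamma$ is $\Xi_1$ and that of $V_\rho$ is $\Xi_0\cup\Xi_1$. The map $\phi_\gamma$ is constant on $H\setminus\Xi_1$, and $\phi_\rho$ is constant on $H\setminus(\Xi_0\cup\Xi_1)$.
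\end{lemma}
\begin{proof}
In both systems the common zero set of the second summand is $H$. On $H$, the section $s$ vanishes exactly along $\Xi_1$, and $d_0$ vanishes exactly along $\Xi_0\cup\Xi_1$. At the points of $H$ outside the base locus, each map takes the value $(1:0:\dots:0)$.
\end{proof}

\begin{proposition}\label{two}
The triples $(V_\lambda,V_\beta,V_\gamma)$ and $(V_\lambda,V_\gamma,V_\rho)$ satisfy the hypotheses of Lemma {\rm\ref{crit}}.
\end{proposition}
\begin{proof}
By Lemma \ref{base} the systems have no fixed components. Both maps are generically finite, since $\phi_\lambda$ is.

For $x\in X$, let $\ell_\gamma(x)\subset\bbP(V_\gamma^*)$ be the line joining $(1:0:\dots:0)$ to $(0:\phi_\beta(x))$. Similarly, let $\ell_\rho(x)\subset\bbP(V_\rho^*)$ be the line joining $(1:0:\dots:0)$ to $(0:\phi_\lambda(x))$. For general $x$ we have $\phi_\gamma(x)\in\ell_\gamma(x)$ and $\phi_\rho(x)\in\ell_\rho(x)$. These incidence conditions are closed, because $\phi_\beta$ and $\phi_\lambda$ are morphisms. Hence they hold at every point of the closure of the graph.

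Note that $\ell_\rho(x)$ depends only on $\phi_\lambda(x)$, and that $\ell_\gamma(x)$ is one and the same line $\ell$ for all $x\in\Xi_1$.

Let $E$ be a prime divisor of $\Gamma$ which is exceptional over $X$, and let $Z\subset X$ be its image. Then $Z$ is irreducible and lies in the union of the base loci.

For the first triple we have $Z\subset\Xi_1$. The image of $E$ in $P$ is contained in $\phi_\lambda(\Xi_1)\times\phi_\beta(\Xi_1)\times\ell$, which has dimension $3$.

For the second triple we have $Z\subset\Xi_0\cup\Xi_1$. The image of $E$ in $\bbP(V_\lambda^*)\times\bbP(V_\rho^*)$ lies in a $\bbP^1$-bundle over $\phi_\lambda(Z)$. There are two cases.
\begin{enumerate}[$\bullet$]
\item If $Z\subset\Xi_1$, then $\dim\phi_\lambda(Z)\leq2$ and the image of $E$ in $\bbP(V_\gamma^*)$ lies in $\ell$. So the image of $E$ in $P$ has dimension at most $2+1+1=4$.
\item If $Z\not\subset\Xi_1$, then $Z\subset\Xi_0$ and $\dim\phi_\lambda(Z)\leq3$. By Lemma \ref{base}, $\phi_\gamma$ is regular and constant along the dense subset $Z\setminus\Xi_1$ of $Z$. Hence the image of $E$ in $\bbP(V_\gamma^*)$ is a point, and the image of $E$ in $P$ has dimension at most $3+1=4$.\qedhere
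\end{enumerate}
\end{proof}

\subsection{Finite generation}
\begin{theorem}\label{main}
The Cox ring of $\Mb_3$ is finitely generated. Equivalently, $\Mb_3$ is a Mori dream space.
\end{theorem}
\begin{proof}
Each cone $T_i$ is simplicial, so positive multiples of its three generators span a subgroup of finite index in $\Pic(\calX)$. Hence $R_{T_0}$ is finitely generated by Lemma \ref{semi} and Zariski's lemma. In the same way $R_{T_1}$ and $R_{T_2}$ are finitely generated by Proposition \ref{two} and Lemma \ref{crit}.

Since $\calX$ is smooth, any nonzero homogeneous element of $R$ can be written as
$$\eta^i\,d_0^{\,j}\,d_1^{\,k}\,u,\hspace{1cm} i,j,k\geq0,$$
where $u\in R$ is homogeneous and its divisor contains none of $H,\Delta_0,\Delta_1$. By Proposition \ref{ineq} and \eqref{cone}, the element $u$ belongs to one of $R_{T_0},R_{T_1},R_{T_2}$. Thus $R$ is generated by $\eta,d_0,d_1$ and by these three finitely generated subrings.
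\end{proof}

For even $k\geq 0$ and integers $b,c\geq0$, let $M_k(b,c)$ be the space of Siegel modular forms of degree three and weight $k$ which vanish to order at least $b$ at the boundary and to order at least $c$ along the locus $\tau_{12}=\tau_{13}=0$ of products. The first condition means that the Fourier--Jacobi coefficients of index less than $b$ are zero.

\begin{corollary}
The trigraded ring $\bigoplus_{k,b,c}M_k(b,c)$ is finitely generated.
\end{corollary}
\begin{proof}
For even $k$, pull-back by the Torelli map identifies Siegel modular forms of weight $k$ with $H^0(\calX,k\lambda)$ \cite{I}. We compare the orders of vanishing by means of the expansions of the period matrix in \cite[Chapter III]{Fay}.

At a general point of $\Delta_0$, the function $\exp(2\pi i\tau_{33})$ is a local equation of $\Delta_0$. Moreover $\Delta_0$ dominates the boundary divisor of rank one degenerations. So the order of a form along $\Delta_0$ is its order at the boundary.

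Now let $t$ be a local equation of $\Delta_1$ in $\calX$ at a general curve $E\cup_pC$, where $C$ has genus two. Up to a unit and terms of higher order, $(\tau_{12},\tau_{13})$ equals $t\cdot(\omega_2(p),\omega_3(p))$, where $\omega_2,\omega_3$ is a basis of $H^0(C,K_C)$. As $p$ varies we obtain all normal directions to the locus of products. So the order of a form along $\Delta_1$ is its order along this locus.

Hence $M_k(b,c)=H^0(\calX,k\lambda-b\delta_0-c\delta_1)$. The ring in the statement is therefore the part of $R$ with degrees in a finitely generated monoid.
\end{proof}

\section{Birational models}
\subsection{Small modifications}
Put $X_0=X$. Let $X\dashrightarrow X_1$ and $X\dashrightarrow X_2$ be the birational contractions which Lemma \ref{crit} associates to the two triples of Proposition \ref{two}.

\begin{theorem}\label{sqm}
The movable cone of $\Mb_3$ is $\langle\lambda,\alpha,\gamma,\rho\rangle$. The small modifications of $\Mb_3$ are exactly $X_0,X_1,X_2$, and $\Nef(X_i)=T_i$. The stable base locus of a rational class is $\Xi_1$ if the class lies in $T_1\setminus T_0$, and it is $\Xi_0\cup\Xi_1$ if the class lies in $T_2\setminus T_1$.
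\end{theorem}
\begin{proof}
Proposition \ref{ineq} gives $\Mov(X)\subset\calC$. Lemmas \ref{semi} and \ref{base} give the other inclusion.

Let $i=1,2$. The push-forward $\Cl(X)_\bbQ\to\Cl(X_i)_\bbQ$ is surjective. The three line bundles on $X_i$ given by Lemma \ref{crit} are linearly independent, since their pull-backs are. So the push-forward is an isomorphism and $\Cl(X_i)_\bbQ=\Pic(X_i)_\bbQ$. Thus $X_i$ is a small modification, and $T_i\subset\Nef(X_i)$.

We now use two families of curves. Let $F_1$ be a fiber of $\Mb_{1,2}\to\Mb_{1,1}$, mapped to $\Xi_1$ by gluing a fixed $2$-pointed curve of genus one. Let $F_0\subset C\times C$ be the graph of the hyperelliptic involution of a smooth curve $C$ of genus two, mapped to $\Xi_0$. The curves $F_j$ cover a dense subset of $\Xi_j$. From \eqref{glue} and \eqref{cc} we get the following degrees:
$$
\begin{array}{c|ccc|ccc}
 & \lambda & \delta_0 & \delta_1 & \beta & \gamma & \rho\\
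\hline
F_1 & 0 & -2 & 1 & 0 & -2 & -2\\
F_0 & 0 & -16 & 6 & 4 & 0 & -4
\end{array}
$$
A class in $T_1\setminus T_0$ is negative on $F_1$. A class in $T_2\setminus T_1$ is negative on both $F_0$ and $F_1$. Together with Lemma \ref{base}, this gives the stable base loci.

Every curve parametrized by $F_0$ has a component of geometric genus two, so the image of $F_0$ is disjoint from $\Xi_1$. Hence $X\dashrightarrow X_1$ is a morphism along it, and $\rho\cdot F_0<0$ shows that $\rho$ is not nef on $X_1$. Also $\gamma$ is not nef on $X_0$. So the three small modifications are distinct.

The nef cones of distinct small modifications have disjoint interiors, and they lie in $\Mov(X)=T_0\cup T_1\cup T_2$. Therefore $\Nef(X_i)=T_i$, and there is no other small modification.
\end{proof}

\subsection{Mori chambers}
In the basis $h,\delta_0,\delta_1$, the classes $9\lambda,9\alpha,9\beta,9\gamma,9\rho$ have coordinates
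\begin{equation}\label{coord}
(1,1,3),\quad(12,3,36),\quad(10,1,12),\quad(28,1,12),\quad(21,3,9).
\end{equation}
So $\calC\setminus\{0\}$ lies in the interior of $\langle h,\delta_0,\delta_1\rangle$. By Proposition \ref{ineq} we recover Rulla's equality $\Eff(X)=\langle h,\delta_0,\delta_1\rangle$. Note that this cone does not contain $-K_X=\delta_0-4\lambda$.

By \cite[Proposition 1.11]{HK}, the effective cone of a Mori dream space is the union of finitely many \emph{Mori chambers} with disjoint interiors. There is one for each birational contraction $f:X\dashrightarrow Y$ with $\bbQ$-factorial target. It is spanned by $f^*\Nef(Y)$ and by the divisors contracted by $f$.

\begin{corollary}
The space $\Mb_3$ has exactly $11$ Mori chambers. They are given, together with the contracted divisors, in the first two columns of Table {\rm\ref{table}}.
\end{corollary}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
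\begin{tabular}{l|l|l}
Chamber & Contracted divisors & Model\\
\hline
$\langle\lambda,\alpha,\beta\rangle$ & none & $\Mb_3$\\
$\langle\lambda,\beta,\gamma\rangle$ & none & $X_1$\\
$\langle\lambda,\gamma,\rho\rangle$ & none & $X_2$\\
\hline
$\langle\lambda,\alpha,\delta_1\rangle$ & $\Delta_1$ & Igusa compactification of $A_3$\\
$\langle\alpha,\beta,\delta_1\rangle$ & $\Delta_1$ & pseudo-stable curves\\
$\langle\beta,\gamma,\delta_1\rangle$ & $\Delta_1$ & h-semistable curves\\
$\langle\gamma,\rho,h\rangle$ & $H$ & divisorial contraction of $X_2$\\
$\langle\rho,\lambda,\delta_0\rangle$ & $\Delta_0$ & divisorial contraction of $X_2$\\
\hline
$\langle\lambda,\delta_0,\delta_1\rangle$ & $\Delta_0,\ \Delta_1$ & $A_3^*$\\
$\langle\gamma,\delta_1,h\rangle$ & $\Delta_1,\ H$ & $\calQ$\\
$\langle\rho,h,\delta_0\rangle$ & $H,\ \Delta_0$ & $\mathrm{Proj}\,\bigoplus_nH^0(\calX,n\rho)$\\
\end{tabular}
\vspace{0.4cm}
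\caption{The Mori chambers of $\Mb_3$}\label{table}
\end{table}

\begin{proof}
Five facets of the cones $T_i$ lie on the boundary of $\calC$. Each of them defines an elementary contraction of some $X_i$, which is birational because the facet contains big classes. It is not small, since otherwise its flip would give movable classes outside $\calC$. So it is divisorial.

The exceptional divisor is negative on the contracted curves, hence it violates the inequality of Proposition \ref{ineq} which defines the facet. By that proposition it is one of $H,\Delta_0,\Delta_1$. Among these, only $\Delta_1$ violates (i) or (ii), only $H$ violates (iii), and only $\Delta_0$ violates (iv). This gives the five chambers in the middle of the table.

The model defined by one of the rays $\lambda,\gamma,\rho$ is dominated by the models of the two adjacent boundary facets. So it contracts the two divisors listed. It follows that its class group has rank one, and thus it is $\bbQ$-factorial. This gives the last three chambers.

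By \eqref{coord} the eleven cones cover $\langle h,\delta_0,\delta_1\rangle$, so there are no others.
\end{proof}

\begin{remark}
We explain the third column of Table \ref{table}; it is not used in the proofs. The morphism $\tau$ lifts to the Igusa compactification \cite{N}, whose nef cone pulls back to $\langle\lambda,\alpha\rangle$ \cite{Hu}.

The log canonical classes $K_\calX+t(\delta_0+\delta_1)$ with $\frac59\leq t\leq1$ pass through four chambers. For $t=\frac9{11},\frac7{10},\frac{17}{28},\frac59$ they are proportional to
$$\alpha+\beta,\hspace{0.6cm}\beta+\delta_1,\hspace{0.6cm}\gamma+5\delta_1,\hspace{0.6cm}h+2\delta_1$$
respectively. The corresponding models are described in \cite{HL}.

The model of the ray $\beta$, on which $\Xi_1$ becomes a point, is the Baily--Borel compactification of Kond\=o's ball quotient (see \cite{Ko}, \cite{Ar}, \cite{HL}). This quotient parametrizes the K3 surfaces which are cyclic covers of degree four of the plane, branched along a quartic.
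\end{remark}

\begin{remark}
The models of $\langle\gamma,\rho,h\rangle$ and $\langle\rho,h,\delta_0\rangle$ behave in the opposite way to the log canonical models. They keep the divisor $\Delta_1$ of elliptic tails, while by Lemma \ref{base} they contract the hyperelliptic divisor to a point.
\end{remark}

\begin{thebibliography}{BCHM}
\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{The Picard groups of the moduli spaces of curves}, Topology \textbf{26} (1987), 153--171.
\bibitem[Ar]{Ar} M. Artebani, \emph{A compactification of $\mathcal M_3$ via K3 surfaces}, Nagoya Math. J. \textbf{196} (2009), 1--26.
\bibitem[ADHL]{ADHL} I. Arzhantsev, U. Derenthal, J. Hausen, A. Laface, \emph{Cox rings}, Cambridge University Press, 2015.
\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.
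\bibitem[CT]{CT} A.-M. Castravet, J. Tevelev, \emph{$\Mb_{0,n}$ is not a Mori dream space}, Duke Math. J. \textbf{164} (2015), 1641--1667.
\bibitem[CC]{CC} D. Chen, I. Coskun, \emph{Extremal effective divisors on $\overline{\mathcal M}_{1,n}$}, Math. Ann. \textbf{359} (2014), 891--908.
\bibitem[Co]{Co} M. Cornalba, \emph{The Picard group of the moduli stack of stable hyperelliptic curves}, Rend. Lincei Mat. Appl. \textbf{18} (2007), 109--115.
\bibitem[CH]{CH} M. Cornalba, J. Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 455--475.
\bibitem[Fa]{Fa} C. Faber, \emph{Chow rings of moduli spaces of curves I: The Chow ring of $\overline{\mathcal M}_3$}, Ann. of Math. \textbf{132} (1990), 331--419.
\bibitem[Fay]{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. \textbf{352}, Springer, 1973.
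\bibitem[GKM]{GKM} A. Gibney, S. Keel, I. Morrison, \emph{Towards the ample cone of $\Mb_{g,n}$}, J. Amer. Math. Soc. \textbf{15} (2002), 273--294.
\bibitem[HM]{HM} J. Harris, I. Morrison, \emph{Moduli of curves}, Graduate Texts in Math. \textbf{187}, Springer, 1998.
\bibitem[HK]{HK} Y. Hu, S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.
\bibitem[Hu]{Hu} K. Hulek, \emph{Nef divisors on moduli spaces of abelian varieties}, in: Complex analysis and algebraic geometry, de Gruyter, 2000, 255--274.
\bibitem[HL]{HL} D. Hyeon, Y. Lee, \emph{Log minimal model program for the moduli space of stable curves of genus three}, Math. Res. Lett. \textbf{17} (2010), 625--636.
\bibitem[I]{I} T. Ichikawa, \emph{Teichm\"uller modular forms of degree 3}, Amer. J. Math. \textbf{117} (1995), 1057--1061.
\bibitem[Ke]{Ke} S. Keel, \emph{Basepoint freeness for nef and big line bundles in positive characteristic}, Ann. of Math. \textbf{149} (1999), 253--286.
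\bibitem[KM]{KM} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.
\bibitem[Ko]{Ko} S. Kond\=o, \emph{A complex hyperbolic structure for the moduli space of curves of genus three}, J. reine angew. Math. \textbf{525} (2000), 219--232.
\bibitem[MFK]{MFK} D. Mumford, J. Fogarty, F. Kirwan, \emph{Geometric invariant theory}, third edition, Springer, 1994.
\bibitem[N]{N} Y. Namikawa, \emph{On the canonical holomorphic map from the moduli space of stable curves to the Igusa monoidal transform}, Nagoya Math. J. \textbf{52} (1973), 197--259.
\bibitem[R]{R} W. Rulla, \emph{The birational geometry of $\Mb_3$ and $\Mb_{2,1}$}, Ph.D. thesis, University of Texas at Austin, 2001.
\end{thebibliography}

\end{document}
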